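\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[Packing spectra for non-conformal maps]{Packing spectra for Gibbs measures of typical non-conformal expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We determine the packing spectrum for the local dimension of every Gibbs measure of almost every $C^r$ dominated expanding map of the two-torus. At every exponent except possibly $1$ it is a constrained maximum of Lyapunov dimensions and agrees with the Hausdorff spectrum. If the measure has Lyapunov dimension greater than $1$ and some local dimension smaller than $1$, then the packing spectrum has an isolated upward jump at the exponent $1$, and we calculate its height.
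\end{abstract}
\maketitle

\section{Introduction}

This paper is about the packing dimension of the sets $X_\alpha$ on which a Gibbs measure of a non-conformal expanding map has local dimension $\alpha$. For conformal systems $\dim_H X_\alpha$ is the Legendre transform of a pressure function, and passing to packing dimension changes nothing; see \cite{O1}, \cite{PW}. Much less is known without conformality, as the survey \cite{BG} explains. The best understood examples are measures on Bedford-McMullen carpets, whose Hausdorff spectra were found in \cite{K}, \cite{O2}, \cite{BM} and \cite{JR1}. Olsen \cite{O2} conjectured a formula for their packing spectra, which Reeve \cite{R} disproved. Jordan and Rams \cite{JR2} then calculated the packing spectrum for a family of measures on carpets with two rows. It equals the Hausdorff spectrum for all members of the family but one, and they left open what to expect in general.

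Carpets depend on an exact alignment of rectangles which a perturbation destroys, so one would also like to know what happens for a typical system. For self-affine measures with typical translations, Falconer \cite{F2} found the $L^q$ spectrum for $1<q\le2$, and Barral and Feng \cite{BF} found parts of the Hausdorff spectrum on which the multifractal formalism holds. See \cite{BKK} for related results on dominated planar self-affine sets. For nonlinear systems, dimension formulas for sets and ergodic measures were proved under a transversality condition by Feng and Simon \cite{FS}, and generic surface repellers are treated by Li, Pan, Tong and Xu \cite{LPTX}.

We find the whole packing spectrum for almost every dominated expanding map of the two-torus, simultaneously for all its Gibbs measures. These maps form an open set which contains the maps $(x,y)\mapsto(nx,my)$ used to define the carpets. There are two theorems. Theorem \ref{thm:1} gives a variational formula for $\dim_P X_\alpha$ when $\alpha\ne1$, and shows that the same formula gives $\dim_H X_\alpha$ for all $\alpha$. Theorem \ref{thm:2} gives $\dim_P X_1$. For a non-empty open set of potentials it is strictly larger than the first formula predicts. Thus a difference between the two spectra, which in the family of \cite{JR2} needs an exact relation between the parameters, occurs robustly among typical maps. It is confined to a single exponent, and it makes the packing spectrum discontinuous as a function of $\alpha$.

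The reason is as follows. A cylinder is a long thin tile, and the measure of a ball is governed by the tiles which cross it. If $\mu$ has Lyapunov dimension greater than $1$ then, at all scales between its width and its length, a tile contributes like a multiple of length measure on a segment. So one tile can produce the exponent $1$ over a whole range of scales. Meanwhile the orbit is free to make an excursion of large entropy, which packing dimension detects and Hausdorff dimension does not. For $\alpha>1$ the same freedom would be available if a rapid succession of neighbouring tiles could take turns in supplying the mass. The main step in the proof is to rule this out. It needs a transversality estimate for arbitrarily many points at once.

That estimate, Lemma \ref{lem:density}, is a many-point form of the transversality conditions of \cite{JPS} and \cite{FS}. Obtaining transversality from small localised perturbations is an idea used by Tsujii \cite{T}, and bounding an upper tail by counting only independent tuples goes back to Erd\H os and Tetali \cite{ET}. The use of frequencies which change with the scale to gain packing dimension comes from \cite{R} and \cite{JR2}.

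Our results concern almost every map and say nothing about any particular one. We do not treat higher dimensions, maps without domination, or repellers other than the whole torus.

\section{Notation and results}

We use the maximum norm on $\R^2$ and the induced metric $d$ on $\T=\R^2/\Z^2$. Hausdorff and packing dimension are countably stable and satisfy $\dim_H\le\dim_P\le\overline{\dim}_B$. Lower bounds will come from the following standard fact.

\begin{lem}\label{lem:mass}
Let $m$ be a finite Borel measure and $X$ a Borel set with $m(X)>0$. If the lower limit of $-\frac1n\log m(B(x,e^{-n}))$ is at least $s$ for all $x\in X$ then $\dim_HX\ge s$. If the upper limit is at least $s$ for all $x\in X$ then $\dim_PX\ge s$.
\end{lem}
\begin{proof}
See \cite[Proposition 2.3]{F1}.
\end{proof}

Fix an integer $r\ge2$. A $C^r$ local diffeomorphism $f:\T\to\T$ is {\bf expanding} if $\|(Df^t)^{-1}\|\le C\theta^t$ for some $\theta<1$ and all $t\in\N$. It is {\bf dominated} if there is a continuous $Df$-invariant line field $E$ such that the functions
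\[
\phi_1=\log\|Df|_E\|,\qquad \phi_2=\log|\det Df|-\phi_1
\]
satisfy $S_t\phi_2>S_t\phi_1$ everywhere for some $t$. Here $S_t$ denotes a Birkhoff sum. Let $\cU$ be the set of dominated expanding $C^r$ maps. By the usual cone criterion $\cU$ is $C^1$-open and $E$ depends continuously on $f$.

We now say what we mean by almost every map. Fix a smooth function $\beta:\R^2\to[0,1]$ which equals $1$ on $[-1,1]^2$ and is supported in $(-2,2)^2$. Let $\Gamma_j=2^{-j}\Z^2/\Z^2$ and put
\[
f_\omega=f+V_\omega,\qquad V_\omega(x)=\sum_{j\ge3}2^{-(r+1)j}\sum_{p\in\Gamma_j}\beta(2^j(x-p))\,\omega_{j,p},
\]
where the $\omega_{j,p}$ are independent and uniformly distributed in $[-1,1]^2$. We call $j$ the {\bf level} of the coordinate $\omega_{j,p}$. The series converges in $C^r$, uniformly in $\omega$. A property holds for {\bf almost every} map in $\cU$ if, for every $C^r$ map $f$, with probability one $f_\omega$ either has the property or lies outside $\cU$. This is a form of prevalence \cite{HSY}.

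A {\bf Gibbs measure} $\mu$ of $f\in\cU$ is the equilibrium state of a H\"older function $-\psi$, which we normalise to have zero pressure. We study the sets
\[
X_\alpha=\Big\{x\in\T:\lim_{\delta\to0}\frac{\log\mu(B(x,\delta))}{\log\delta}=\alpha\Big\}.
\]
The letter $\nu$ always denotes an $f$-invariant probability measure, not necessarily ergodic. Let $h(\nu)$ be its entropy and let
\[
\chi_i(\nu)=\int\phi_i\,d\nu,\qquad a(\nu)=\int\psi\,d\nu .
\]
Then $0<\chi_1<\chi_2$ and $a\ge h$, with equality only for $\nu=\mu$. The function $h$ is affine and upper semicontinuous. The absolutely continuous invariant measure $\nu_0$ satisfies $h=\chi_1+\chi_2$. Define
\[
\gamma=1+\min\Big\{\frac{a(\nu)-h(\nu)}{\chi_1(\nu)}:h(\nu)\ge\chi_1(\nu)\Big\},\qquad g=h-\chi_1,\qquad b=a-\gamma\chi_1,
\]
and
\begin{equation}\label{eq:defs}
\dim_L\nu=1+\min_{i=1,2}\frac{g(\nu)}{\chi_i(\nu)},\qquad \alpha(\nu)=\gamma+\min_{i=1,2}\frac{b(\nu)}{\chi_i(\nu)} .
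\end{equation}
The first quantity is the {\bf Lyapunov dimension}. Note that $\gamma=1$ exactly when $\dim_L\mu\ge1$. Let $[\alpha_m,\alpha_M]$ be the range of $\nu\mapsto\alpha(\nu)$, and on this interval put
\[
D(\alpha)=\max\{\dim_L\nu:\alpha(\nu)=\alpha\}.
\]
The function $D$ is upper semicontinuous. The empty set is given dimension zero.

We can now state the results.

\begin{thm}\label{thm:1}
For almost every $f\in\cU$ the following holds for every Gibbs measure $\mu$ of $f$. If $\alpha\notin[\alpha_m,\alpha_M]$ then $X_\alpha=\emptyset$. If $\alpha\in[\alpha_m,\alpha_M]$ then $\dim_HX_\alpha=D(\alpha)$ and, unless $\alpha=1<\dim_L\mu$,
\[
\dim_PX_\alpha=D(\alpha).
\]
\end{thm}

\begin{thm}\label{thm:2}
For almost every $f\in\cU$ and every Gibbs measure $\mu$ of $f$ with $\alpha_m\le1<\dim_L\mu$,
\begin{equation}\label{eq:Dstar}
\dim_PX_1=D^*:=\max\big(t_1h(\nu_1)+t_2\min\{h(\nu_2),\chi_1(\nu_2)\}\big).
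\end{equation}
The maximum is over invariant measures $\nu_1,\nu_2$ and numbers $t_1,t_2\ge0$ such that
\begin{equation}\label{eq:constraints}
\begin{gathered}
b(\nu_1)=0,\qquad t_1\chi_1(\nu_1)+t_2\chi_1(\nu_2)=1\le t_1\chi_2(\nu_1),\\
t_2b(\nu_2)\le(1-\alpha_m)(t_1\chi_2(\nu_1)-1).
\end{gathered}
\end{equation}
Moreover $D^*>D(1)$ if and only if $\alpha_m<1$. In that case $\alpha\mapsto\dim_PX_\alpha$ is discontinuous at $1$, from both sides.
\end{thm}

The condition $\alpha_m<1<\dim_L\mu$ is open in the potential and can be met for every $f\in\cU$. Take a fixed point $p$, and add to $-\log|\det Df|$ a bump at $p$ whose height lies strictly between $\chi_2(\delta_p)$ and $\chi_1(\delta_p)+\chi_2(\delta_p)$. As the support of the bump shrinks, upper semicontinuity of entropy and Ruelle's inequality show that the pressure tends to $0$ and $\dim_L\mu$ tends to $2$. Eventually $a(\delta_p)<\chi_1(\delta_p)$, so $\alpha_m<1$.

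\section{Proof of Theorem \ref{thm:1}}

The proof has six parts. The first two describe the geometry and the statistics of cylinders. The third contains all the probabilistic estimates, and none of them involves $\mu$. In the fourth we use them to estimate the measure of every ball. The last two parts give the lower and the upper bounds for the dimensions.

Since $\cU$ is open and the tails of $V_\omega$ are uniformly small, Fubini's theorem lets us fix finitely many levels of $\omega$ and assume that $f_\omega\in\cU$ for all values of the other coordinates. These maps form a compact family, and the positive constants $C,c$ below are uniform over it. We usually drop the index $\omega$. Replacing $\phi_i$ by the cohomologous function $S_t\phi_i/t$ for a large $t$, we assume that $0<\phi_1<\phi_2$ everywhere.

We work at scale $e^{-n}$, with $n$ a large integer. We write $x\lesssim y$ if $x\le e^{o(n)}y$, and $x\approx y$ if also $y\lesssim x$. The terms $o(n)$ are uniform in $\omega$, in balls, and in words of length $O(n)$. When $\mu$ or a point of $X_\alpha$ is involved, they may depend on it and on the map.

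\subsection{Coding and geometry}
Let $F$ be a lift of $f$ to $\R^2$, so that $F(y+v)=F(y)+Av$ for $v\in\Z^2$ and an integer matrix $A$. The map $F^{-k}$ is $C_*\theta^k$-Lipschitz for some constant $C_*$. Fix $P\in\N$ with $C_*\sum_{k>P}\theta^k\le1/2$.

Let $\cA\ni0$ be a set of representatives of $\Z^2/A\Z^2$, and let $\Sigma=\cA^\N$ with the shift $\sigma$. We write $z|t$ for the prefix of length $t$ and $[u]$ for a cylinder. For $u\in\cA^t$ and $z\in\Sigma$ put
\[
v_u=\sum_{k=1}^tA^{t-k}u_k,\qquad T_u(y)=F^{-t}(y+v_u)\bmod\Z^2,\qquad \Pi z=\lim_{t\to\infty}F^{-t}(v_{z|t}),
\]
and $\pi z=\Pi z\bmod\Z^2$. Then $F(\Pi z)=\Pi\sigma z+z_1$ and $\pi z=T_{z|t}(\Pi\sigma^tz)$. Choose $R$ such that $\Lambda:=\Pi(\Sigma)\subseteq B(0,R)$ for all $\omega$. The {\bf tile} of $u$ is $E_u=\pi[u]=T_u(\Lambda)$.

The vectors $v_u$, $u\in\cA^t$, represent $\Z^2/A^t\Z^2$. Hence $\pi$ is onto and, for fixed $R'$, the sets $T_u(B(0,R'))$, $u\in\cA^t$, have overlap bounded independently of $t$. In particular $\pi$ is finite-to-one and preserves entropy. So $\mu$ is the image of the Gibbs measure $\tilde\mu$ of $-\psi\circ\pi$; see \cite{Bo}. Replacing one inverse branch at a time gives
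\begin{equation}\label{eq:shadow}
|\Pi_\omega z-\Pi_{\omega'}z|\le C_*\sum_{k\ge0}\theta^{k+1}|(V_\omega-V_{\omega'})(f_\omega^k\pi_\omega z)| .
\end{equation}
The same estimate holds for $T_u(y)$, with the sum over the first $|u|$ points of its orbit.

Two words $u,u'$ of the same length $t$ are {\bf adjacent} if $v_{u'}\equiv v_u+v\bmod A^t\Z^2$ for some $v\in\Z^2$ with $|v|\le2R+2$. Then $T_{u'}(y)=T_u(y+v)$, and $v$ is unique when $t$ is large. Adjacency does not depend on $\omega$. If $x\in E_u$, $x'\in E_{u'}$ and the orbits of $x,x'$ stay close up to time $t$, then $u$ and $u'$ are adjacent.

For a word $u$, let $a(u)$ and $\chi_i(u)$ be the minima of $S_{|u|}\psi$ and $S_{|u|}\phi_i$ on $E_u$. By uniform continuity these sums vary by $o(|u|)$ over $E_u$ and the adjacent tiles. Put
\[
J(u)=e^{-\chi_1(u)-\chi_2(u)},\qquad Z_u=\min\{1,e^{\chi_1(u)-n}\}.
\]
Then $\tilde\mu[u]\approx e^{-a(u)}$, and $|\det DT_u|\approx J(u)$ on bounded sets. Comparing areas gives $\sum_{|u|=t}J(u)\approx1$.

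We call $u$ an {\bf $n$-word} if $\chi_1(u)\le n\le\chi_2(u)$. Roughly, its tile is longer than $e^{-n}$ and thinner than $e^{-n}$. The lengths of the $n$-word prefixes of a sequence form an interval. The shortest has $\chi_2=n+o(n)$ and the longest has $\chi_1=n+o(n)$. Let $N$ be a fixed multiple of $n$ such that $\chi_1(u)\ge2n$ whenever $|u|\ge N/2$.

We will use {\bf adapted coordinates} along an orbit. Given $\epsilon>0$, take at each point of the orbit a vector in $E$ and a much shorter vector normal to $E$, with lengths adjusted by the coboundaries above. In these bases, on a neighbourhood whose size depends only on $\epsilon$, the map $f$ is $\epsilon$-close in $C^1$ to $\operatorname{diag}(\pm e^{\phi_1},\pm e^{\phi_2})$. By a cut-off we extend it to the plane with the same property. Call a chord, that is a difference of two points, horizontal or vertical according to which of its coordinates is larger in modulus. For small $\epsilon$:
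\begin{itemize}
\item the preimage of a horizontal chord is horizontal and shorter by a factor $e^{\phi_1+O(\epsilon)}$;
\item the image of a vertical chord is vertical and longer by a factor $e^{\phi_2+O(\epsilon)}$;
\item every chord is stretched by a factor between $e^{\phi_1-O(\epsilon)}$ and $e^{\phi_2+O(\epsilon)}$.
\end{itemize}
As $\epsilon$ is arbitrary, we absorb the errors $e^{O(\epsilon n)}$ into $\lesssim$.

\begin{lem}\label{lem:geom}
Let $|u|\le N$ and let $B$ be a ball of radius between $e^{-n}$ and $10e^{-n}$.
\begin{enumerate}
\item For fixed $R'$ we have $\diam T_u(B(0,R'))\lesssim e^{-\chi_1(u)}$ and $\Leb(B(0,R')\cap T_u^{-1}B)\lesssim Z_u$.
\item If $\chi_2(u)\ge n$ and $B$ is centred in $E_u$ then $\Leb(B(0,R+1)\cap T_u^{-1}B)\gtrsim Z_u$.
\item Fix $\eta>0$. If $\chi_2(u)\le(1-\eta)n$, $x\in E_u$ and $d(x,y)\le e^{-n}$, then $d(f^kx,f^ky)\lesssim e^{\chi_2(u)-n}$ for all $k\le|u|+P$.
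\end{enumerate}
\end{lem}
\begin{proof}
The diameter bound and (3) follow from the third property of chords. For the area in (1), cover $B(0,R')$ by boundedly many small balls and use coordinates along the backward orbit of each centre. By the first property, a horizontal line meets $T_u^{-1}B$ in length $\lesssim e^{\chi_1(u)-n}$ inside such a ball. Now use Fubini's theorem.

For (2), use coordinates along the orbit of the centre of $B$. The horizontal axis at time $|u|$ pulls back to a $1$-Lipschitz graph through the centre. Take the part of this graph over an interval of length $\min\{e^{-n},e^{-\chi_1(u)}\}$ and thicken it vertically by $e^{-\chi_2(u)}$. After both sizes are reduced by a factor $e^{O(\epsilon n)}$, this set lies in $B\cap T_u(B(0,R+1))$. Its area is $\approx J(u)Z_u$.
\end{proof}

Part (2) has two consequences. First, if $u$ is an $n$-word then the $e^{-n}$-neighbourhood of $E_u$ is covered by $\lesssim1/Z_u$ balls of radius $e^{-n}$. Second, a ball of radius at most $10e^{-n}$ meets the tiles of only $e^{o(n)}$ shortest $n$-words. Indeed, for each such word the set $T_u(B(0,R+1))$ has area $\gtrsim J(u)Z_u\approx e^{-2n}$ within distance $e^{-n}$ of the ball, and for each length these sets have bounded overlap.

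\begin{defn}
Points $x_1,\ldots,x_M$ are {\bf $(t,\delta)$-isolated} if $d(f^kx_i,f^tx_{i'})>\delta$ whenever $0\le k\le t+P$ and $(k,i)\ne(t,i')$. A single point which is not $(t,\delta)$-isolated is {\bf $(t,\delta)$-recurrent}.
\end{defn}

\begin{lem}\label{lem:rec}
There is $c_0>0$ such that the following holds for $u\in\cA^t$, $\delta<1$ and $q\le c_0\log(1/\delta)$. The sequences $z\in[u]$ for which $f^t\pi z$ lies in a given ball of radius $\delta$ are covered by $C$ cylinders of length $t+q$. Those for which $\pi z$ is $(t,\delta)$-recurrent are covered by $C(t+1)$ such cylinders.
\end{lem}
\begin{proof}
Let $e^{1/c_0}$ be a Lipschitz constant for $F$. Then $F^q$ maps a lift of the ball to a set of bounded diameter. So the ball meets boundedly many tiles of words of length $q$, which proves the first claim.

Suppose that $d(f^k\pi z,f^t\pi z)\le\delta$ with $k<t$. Then $\Pi\sigma^tz$ is moved by at most $\delta$ by a map $y\mapsto F^{k-t}(y+v')+v$, where $v'$ is determined by $u$ and $k$, and $v\in\Z^2$ is bounded. The $i$-th iterate of this map is $C_*\theta^i$-Lipschitz, so $\Pi\sigma^tz$ is within $C\delta$ of its fixed point. If $t<k\le t+P$, the same argument puts $f^t\pi z$ within $C\delta$ of a point of period at most $P$. Hence $f^t\pi z$ lies in one of $C(t+1)$ balls of radius $\delta$.
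\end{proof}

\subsection{Frequencies}
Split $\N$ into consecutive blocks $I_1,I_2,\ldots$, where $I_l$ consists of $l$ segments of length $k_l=\lceil\log\log(l+3)\rceil$. The {\bf type} of $z\in\Sigma$ in $I_l$ is the empirical distribution on $\cA^{k_l}$ of its $l$ segments. A {\bf class} $\cT$ is the set of all sequences with a prescribed type in each block. It carries the measure $m_\cT$ under which the blocks are independent and uniformly distributed.

For a word $u$, let $h(u)$ be the logarithm of the number of ways to fill the blocks contained in $[1,|u|]$ with the same types as $u$. We define $g(u)$, $b(u)$, $\dim_Lu$ and $\alpha(u)$ by the same formulas as for measures.

\begin{lem}\label{lem:types}
\begin{enumerate}
\item There are $e^{o(t)}$ choices of types for the blocks which meet $[1,t]$. They determine $h,a,\chi_1,\chi_2$ on $z|t$ up to $o(t)$. For $z\in\cT$ we have $m_\cT[z|t]=e^{-h(z|t)+o(t)}$. For each word $u$, the sum of $e^{h(u)-h(w)}$ over the extensions $w$ of $u$ with $|w|\le t$ is at most $e^{o(t)}$.
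\item If $w$ extends $u$, there is $\nu$ such that the increments of $h,a,\chi_1,\chi_2$ from $u$ to $w$ equal $|w|-|u|$ times their values at $\nu$, up to $o(|w|)$.
\item Given invariant measures $\nu^{(l)}$, $l\in\N$, there is a class on which the Birkhoff sums of $\psi,\phi_1,\phi_2$ over $I_l$ equal $|I_l|$ times their $\nu^{(l)}$-integrals, up to $o(|I_l|)$, and $h$ increases over $I_l$ by at least $|I_l|(h(\nu^{(l)})-o(1))$.
\end{enumerate}
\end{lem}
We say that the class in (3) {\bf follows} $\nu^{(l)}$ on $I_l$.
\begin{proof}
There are at most $(l+1)^{|\cA|^{k_l}}=e^{o(l)}$ types in $I_l$. A type $p$ with Shannon entropy $H(p)$ is realised in $e^{lH(p)+o(l)}$ ways \cite[Chapter 11]{CT}. Take the measure on $\Sigma$ whose consecutive segments of length $k_l$ are independent with law $p$, average it over $k_l$ shifts, and project it to $\T$. The result $\nu_p$ has entropy $H(p)/k_l$. Since $k_l\to\infty$, Birkhoff averages over a block of type $p$ are within $o(1)$ of the $\nu_p$-integrals. The block containing $t$ has length $o(t)$. This gives (1), and (2) follows by averaging the measures $\nu_p$.

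For (3), take the law of the first $k_l$ letters under an invariant lift of $\nu^{(l)}$. Its entropy is at least $k_lh(\nu^{(l)})$. Round it to multiples of $1/l$ to get the type in $I_l$.
\end{proof}

The definition of $\gamma$ says that $b(\nu)\ge g(\nu)$ whenever $g(\nu)\ge0$, and that some $\nu_*$ has $b(\nu_*)=g(\nu_*)\ge0$. Put $K=b(\nu_0)/g(\nu_0)\ge1$. If $g(\nu)<0$, we mix $\nu$ with $\nu_0$ until $g=0$ and find that $b(\nu)\ge Kg(\nu)$. By Lemma \ref{lem:types}(2), if $w$ extends $u$ then
\begin{equation}\label{eq:bg}
b(w)-b(u)\ge\min\big\{g(w)-g(u),\,K(g(w)-g(u))\big\}-o(|w|).
\end{equation}
Let $\alpha_0=\alpha(\nu_0)$, and note that $\alpha_0>\gamma$.

\begin{lem}\label{lem:words}
Let $\alpha\in[\alpha_m,\alpha_M]$ and $s>D(\alpha)$. There is $\kappa_0>0$ such that $\dim_Lu\le s$ for every sufficiently long word $u$ for which
\[
\alpha\le\alpha_0\text{ and }\alpha(u)\le\alpha+\kappa_0,\qquad\text{or}\qquad\alpha\ge\alpha_0\text{ and }\alpha(u)\ge\alpha-\kappa_0 .
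\]
\end{lem}
\begin{proof}
Otherwise Lemma \ref{lem:types}(2), compactness and upper semicontinuity give $\nu$ such that $\dim_L\nu\ge s$ and $\alpha$ lies between $\alpha(\nu)$ and $\alpha_0$. The set $\{\dim_L\ge s\}$ is convex, and it contains $\nu_0$ because $\dim_L\nu_0=2$ is maximal. The segment from $\nu$ to $\nu_0$ then shows that $D(\alpha)\ge s$, a contradiction.
\end{proof}

\subsection{Random perturbations}
For a large level $j$ we write
\[
\rho=2^{-j},\qquad\tau=\rho^{r+1},\qquad q=\lfloor c_0j/2\rfloor .
\]
A superscript $\circ$ refers to the map obtained by setting all coordinates of level $j$ to zero. By \eqref{eq:shadow} this moves each point $\Pi z$ by at most $C\tau$.

\begin{lem}\label{lem:density}
There is a constant $L$ with the following property. Fix all levels other than $j$. Suppose that $\pi^\circ z^1,\ldots,\pi^\circ z^M$ are $(t,L\rho)$-isolated for $f^\circ$, and let $p_i\in\Gamma_j$ be within $3\rho/4$ of $\pi^\circ\sigma^tz^i$. Fix all remaining coordinates except $\xi_i=\omega_{j,p_i}$, and put $Y_i(\xi)=\Pi\sigma^tz^i$. Then:
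\begin{enumerate}
\item on $B(\Pi^\circ\sigma^tz^i,\rho)$ the map $T_{z^i|t}$ does not depend on $\xi$;
\item the law of $(Y_1,\ldots,Y_M)$ has density at most $(C\tau^{-2})^M$;
\item if $M=1$, the density is at least $c\tau^{-2}$ on $B(Y_1(0),c\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $y$ in the ball in (1), the orbit of $T_{z^i|t}(y)$ before time $t$ stays within $C\rho$ of the $f^\circ$-orbit of $\pi^\circ z^i$. If $L$ is large it misses the supports of the $M$ bumps, and (1) follows from \eqref{eq:shadow}.

These supports are disjoint, and the $i$-th bump equals $1$ at $Y_i(\xi)$. If $F_0$ is the lift for $\xi=0$, then
\[
F_0(Y_i(\xi))=\Phi_i(\xi)-\tau\xi_i,\qquad\text{where }\Phi_i(\xi)=\Pi\sigma^{t+1}z^i+z^i_{t+1}.
\]
At the times $t+1,\ldots,t+P$ the orbits miss the supports. By \eqref{eq:shadow} and the choice of $P$, the map $\Phi$ is $\tau/2$-Lipschitz in the maximum norm of $\R^{2M}$. So $\xi\mapsto\Phi(\xi)-\tau\xi$ multiplies distances by factors between $\tau/2$ and $3\tau/2$. By the contraction principle its image contains $B(\Phi(0),\tau/2)$. As $F_0$ is bi-Lipschitz, (2) and (3) follow.
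\end{proof}

In the remaining estimates of this subsection we fix $n$ and condition on all levels smaller than $\sqrt n$. The numbers $\chi_i(u)$, $|u|\le N$, then vary only by $o(n)$. So $J(u)$ and $Z_u$ may be treated as constants in estimates involving $\lesssim$. When $J$ is used to define a measure, we take its value with the free coordinates set to zero.

\begin{lem}\label{lem:upper}
Fix a finite measure $m$ on $\Sigma$, a word $u$ with $|u|\le N$ and a ball $B$ of radius at most $10e^{-n}$. Outside an event of probability $e^{-n^2/2}$,
\[
m([u]\cap\pi^{-1}B)\lesssim\max\{m[w]Z_w: w\text{ extends or equals }u,\ |w|\le N\}.
\]
\end{lem}
\begin{proof}
Take $j=\lceil\sqrt n\rceil$ and $M=n^2$, and condition on all other levels. Write $W(w)=m([w]\cap\pi^{-1}B)$. Given $w$ of length $t<N$, let $W_*(w)$ be the largest value of $W$ on its extensions of length $t+q$. Let $\Theta$ be the $m^{\otimes M}$-measure of the tuples in $([w]\cap\pi^{-1}B)^M$ whose $\pi^\circ$-images are $(t,L\rho)$-isolated for $f^\circ$.

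Since $\tau^{-2}=e^{o(n)}$, Lemmas \ref{lem:density} and \ref{lem:geom}(1) give $\mathbb E\Theta\le(e^{o(n)}m[w]Z_w)^M$. By Markov's inequality, $\Theta^{1/M}\lesssim m[w]Z_w$ outside an event of probability $e^{-M}$. We discard these events for all the $e^{O(n)}$ words $w$.

Now choose $M$ independent points of $[w]\cap\pi^{-1}B$ according to the normalised measure $m$. By Lemma \ref{lem:rec}, the probability that they are not isolated is at most $CM^2N\,W_*(w)/W(w)$. If $W(w)>n^7W_*(w)$ this is less than $1/2$, and then $W(w)^M\le2\Theta$. Hence in every case
\[
W(w)\le\max\{n^7W_*(w),\ e^{o(n)}m[w]Z_w\}.
\]
Iterate this, starting from $u$, until the length reaches $N$. There are $O(\sqrt n)$ steps, so the factors $n^7$ contribute $e^{o(n)}$. For the final word we use $W(w)\le m[w|N]$ and $Z_{w|N}=1$.
\end{proof}

For the opposite inequality fix a small $\eta>0$ and take $j=\lceil\eta n\rceil$. Let $\ell=C_1j$, where $C_1$ is an integer with $\theta^{C_1}<2^{-r-1}$. Let $\zeta=c_1\eta$, where $c_1>0$ is so small that $q\min\phi_2\ge5\zeta n$ for large $n$.

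For a word $u$ of length $t\le N/2$ and a class $\cT$ we define a measure $m_{u,\cT}$ on $\Sigma$. The first $t+\ell$ letters form any word $w$ such that $w|t$ is adjacent to $u$, with weight $J(w)/J(u)$. The following letters up to the $N$-th are independent of $w$ and distributed as under $m_\cT$. All later letters are $0$. The total mass is $\approx1$.

\begin{lem}\label{lem:lower}
Let $m=m_{u,\cT}$ and let $B$ be a ball of radius $e^{-n}$. The probability that
\begin{equation}\label{eq:hyp}
\chi_2(u)\ge n,\qquad E_u\cap B\ne\emptyset,\qquad m[w]Z_w\le e^{-4\zeta n}Z_u\ \text{ for }t+q\le|w|\le N,
\end{equation}
and nevertheless $m(\pi^{-1}(2B))<e^{-\zeta n}Z_u$, is at most $e^{-n^2/4}$.
\end{lem}
\begin{proof}
We may assume that \eqref{eq:hyp} holds for some $\omega$. Its last condition then holds for all $\omega$, up to a factor $e^{o(n)}$. Call $p\in\Gamma_j$ a {\bf marker} of $z$ if $d(p,\pi^\circ\sigma^tz)\le3\rho/4$ and $\pi^\circ z$ is not $(t,L\rho)$-recurrent for $f^\circ$. For a marker $p$, let $Q_\omega(z,p)$ be the probability that $\pi z\in2B$ after the single coordinate $\omega_{j,p}$ is resampled. For other $p$ put $Q_\omega(z,p)=0$.

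We first show that \eqref{eq:hyp} implies
\begin{equation}\label{eq:mean}
\sum_p\int Q_\omega(z,p)\,dm(z)\gtrsim Z_u .
\end{equation}
The set $S=B(0,R+1)\cap T_u^{-1}(2B)$ has area $\gtrsim Z_u$ by Lemma \ref{lem:geom}(2). Remove from it those $y$ for which $T_u(y)$ is $(t,(L+1)\rho)$-recurrent. By Lemma \ref{lem:rec} these points $T_u(y)$ lie in the tiles of $O(n)$ words $w$ of length $t+q$, with $w|t$ adjacent to $u$. By Lemma \ref{lem:geom}(1), each such word accounts for a part of $S$ of area $\lesssim Z_wJ(w)/J(u)\approx m[w]Z_w$. So the remaining set $S'$ still has area $\gtrsim Z_u$.

Let $y\in S'$, let $p$ be a point of $\Gamma_j$ nearest to $y$, and let $\omega'$ be $\omega$ with $\omega_{j,p}$ set to zero. For $z$ with $T_{z|t}=T_u(\cdot+v)$ put $Y(z,p)=\Pi_{\omega'}\sigma^tz+v$. The images under $Y(\cdot,p)$ of the cylinders $[w]$ of length $t+\ell$ cover $B(0,R+2)$. They have diameter $o(\tau)$ and area $\lesssim m[w]$. Hence the sequences with $|Y(z,p)-y|\le c\tau$ have $m$-measure $\gtrsim\tau^2$. For each of them, the $f^\circ$-orbit of $\pi^\circ z$ is within $C\tau$ of the orbit of $T_u(y)$ up to time $t+P$, so $p$ is a marker of $z$. By Lemma \ref{lem:density}(1) and (3),
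\[
Q_\omega(z,p)\ge c\tau^{-2}\Leb\big(S\cap B(Y(z,p),c\tau)\big).
\]
Integrating in $z$, summing in $p$ and using Fubini's theorem, we obtain \eqref{eq:mean}.

Next we create independence. Choose a random set $\cB\subseteq\Gamma_j$, independent of $\omega$, by including each point independently with probability $n^{-2}$. Call a pair $(z,p)$ {\bf clean} if $p\in\cB$ is a marker of $z$ and the whole $f^\circ$-orbit of $\pi^\circ z$ stays at distance more than $3\rho$ from $\cB\setminus\{p\}$. A sequence belongs to at most one clean pair. Put
\[
W_p=m\{z:(z,p)\text{ is clean and }\pi z\in2B\},\qquad\text{so that}\quad\sum_pW_p\le m(\pi^{-1}(2B)).
\]
Let $\cF$ be the $\sigma$-algebra generated by $\cB$ and by all coordinates except $\omega_{j,p}$, $p\in\cB$. Given $\cF$, for a clean pair $(z,p)$ the point $\pi z$ depends only on $\omega_{j,p}$, by \eqref{eq:shadow}. Therefore the $W_p$ are conditionally independent. Moreover $G:=\sum_p\mathbb E(W_p\mid\cF)$ is the contribution of the clean pairs to the left side of \eqref{eq:mean}.

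For $z$ in the support of $m$ the orbit has at most $N+1$ points. So, for fixed $\omega$, a sequence and its marker form a clean pair with probability at least $n^{-2}/2$. It follows that, with probability at least $n^{-2}/4$, the clean pairs contribute at least a fraction $n^{-2}/4$ of the left side of \eqref{eq:mean}. Let $Z\approx Z_u$ be a constant and put $U=e^{-\zeta n/2}Z$. We have shown that the probability in the lemma is at most
\begin{equation}\label{eq:sprinkle}
4n^2\,\mathbb P\Big(G\ge3U,\ \sum_pW_p<U\Big).
\end{equation}

By Lemma \ref{lem:rec}, the sequences counted in $W_p$ lie in boundedly many cylinders of length $t+q$. Apply Lemma \ref{lem:upper} to all cylinders of this length. Outside an event of probability $e^{-n^2/3}$, every $W_p$ is at most $\lambda:=e^{-3\zeta n}Z$. By Markov's inequality, $\sum_p\mathbb E((W_p-\lambda)_+\mid\cF)\le U$ outside an event of probability $e^{-n^2/3+O(n)}$. When this holds and $G\ge3U$, the conditionally independent variables $\min\{W_p,\lambda\}$ have total conditional mean at least $2U$. By Chernoff's inequality their sum is less than $U$ with conditional probability at most $\exp(-U/4\lambda)\le\exp(-e^{\zeta n})$. So \eqref{eq:sprinkle} is at most $e^{-n^2/4}$.
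\end{proof}

The last estimate concerns tiles which are unlikely to come near a given point.

\begin{defn}
Let $\kappa,\eta>0$. An {\bf $M$-fold $(n,\kappa,\eta)$-coincidence} at $z\in\Sigma$ consists of a time $t$, $n$-words $u_1,\ldots,u_M$ longer than $t$, and points $x_i\in E_{u_i}\cap B(\pi z,e^{-n})$ such that
\begin{itemize}
\item $u_i|t$ is adjacent to $z|t$ and $g(u_i)\le g(u_i|t)-\kappa n$ for each $i$;
\item the points $\pi z,x_1,\ldots,x_M$ are $(t,e^{-\eta n})$-isolated.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:coin}
There is $c_2>0$ and, for each $\kappa>0$, an integer $M(\kappa)$ such that if $0<\eta\le c_2\kappa$ then almost surely, for all large $n$:
\begin{enumerate}
\item no sequence has an $M(\kappa)$-fold $(n,\kappa,\eta)$-coincidence;
\item for every class $\cT$, the sequences with a $1$-fold $(n,\kappa,\eta)$-coincidence have $m_\cT$-measure at most $e^{-\kappa n/4}$.
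\end{enumerate}
\end{lem}
\begin{proof}
We show that for fixed $M$ and each $w\in\cA^N$
\begin{equation}\label{eq:coin}
\mathbb P(\text{some }z\in[w]\text{ has an }M\text{-fold coincidence})\lesssim e^{-M\kappa n/2}.
\end{equation}
Part (1) then follows by taking $M$ large, summing over $w$ and using the Borel-Cantelli lemma. Part (2) follows in the same way from Markov's inequality, since the measures $m_\cT$ have only $e^{o(n)}$ different marginals on $\cA^N$.

Fix $t$ and $u_1,\ldots,u_M$. Since $h$ is monotone, the condition on $g$ forces $|u_i|-t\ge c\kappa n$. Let $j$ be the least level with $2L\rho\le e^{-\eta n}$, and let $z^0=w00\ldots$. Define a measure $m_i$ by placing mass $J(w')/J(u_i)$ at $w'00\ldots$ for each $w'\in\cA^N$ whose prefix of length $|u_i|$ is adjacent to $u_i$. Its total mass is $\approx1$.

Suppose that a coincidence with these data occurs. By Lemma \ref{lem:geom}(2) the set $B(x_i,e^{-n})\cap T_{u_i}(B(0,R+1))$ has area $\gtrsim J(u_i)Z_{u_i}$. It is covered by the tiles of the words $w'$, which have area $\lesssim J(w')$ and diameter less than $e^{-n}$. So the sequences $z^i$ with
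\begin{equation}\label{eq:near}
d(\pi z^i,\pi z^0)\le4e^{-n}
\end{equation}
have $m_i$-measure $\gtrsim Z_{u_i}$. Up to time $t+P$, the orbits of $\pi z^0,\pi z^1,\ldots,\pi z^M$ are within $C\theta^{c\kappa n}$ of those of $\pi z,x_1,\ldots,x_M$. If $c_2$ is small, the points $\pi^\circ z^0,\ldots,\pi^\circ z^M$ are therefore $(t,L\rho)$-isolated for $f^\circ$.

Condition on the levels other than $j$. For a fixed isolated tuple, Lemmas \ref{lem:density} and \ref{lem:geom}(1) show that \eqref{eq:near} holds for all $i$ with probability $\lesssim\tau^{-2(M+1)}\prod_iZ_{u_i|t}$. Integrate over $m_1\otimes\cdots\otimes m_M$ and use Markov's inequality. The probability of a coincidence with the given data is
\[
\lesssim\tau^{-4M}\prod_i\frac{Z_{u_i|t}}{Z_{u_i}}\lesssim\prod_ie^{4(r+1)\eta n-\kappa n}\,e^{h(u_i|t)-h(u_i)} .
\]
Take $c_2\le1/(8(r+1))$. There are boundedly many choices of $u_i|t$. Summing over $t$ and the $u_i$ with Lemma \ref{lem:types}(1) gives \eqref{eq:coin}.
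\end{proof}

\subsection{The measure of a ball}
For each $n$ cover $\T$ by $O(e^{2n})$ balls of radius $e^{-n}$. We apply Lemma \ref{lem:upper} to the triples of these balls, to all words, and to the images of the measures $m_\cT$ under $z\mapsto(z|N)00\ldots$. We apply Lemma \ref{lem:lower} to these balls and to all the measures $m_{u,\cT}$, for each small rational $\eta$. Each time there are $e^{O(n)}$ cases, so almost surely no exceptional event occurs for large $n$. From now on we fix an $\omega$ for which this is true and for which Lemma \ref{lem:coin} holds for all rational parameters. This choice does not depend on $\mu$.

\begin{prop}\label{prop:ball}
Let $B$ be any ball of radius $e^{-n}$.
\begin{enumerate}
\item For every class $\cT$ and $z\in\cT$ we have $m_\cT(\pi^{-1}B)\lesssim\max e^{-n-g(u)}$, where $u$ runs over the $n$-word prefixes of $z$.
\item There is an $n$-word $u$ such that $E_u\cap B\ne\emptyset$ and $\mu(B)\lesssim e^{-\gamma n-b(u)}$.
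\item For every $n$-word $u$ and $y\in E_u$ we have $\mu(B(y,4e^{-n}))\gtrsim e^{-\gamma n-b(u)}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Truncation at the $N$-th letter moves points by less than $e^{-n}$. Apply Lemma \ref{lem:upper} to each of the $e^{o(n)}$ shortest $n$-words whose tiles meet a suitable tripled ball. For an $n$-word $w$ of positive measure, $m_\cT[w]Z_w\approx e^{-n-g(w)}$. Longer words give nothing larger, because $Z_w\approx1$ already for the longest $n$-word prefix. By Lemma \ref{lem:types}(1) the choice of $z\in\cT$ affects the bound only by a factor $e^{o(n)}$.

(2) Partition $\pi^{-1}B$ according to the types in the blocks which meet $[1,N]$. There are $e^{o(n)}$ parts. Choose $z$ in a part of largest $\tilde\mu$-measure, and let $\cT$ be its class and $w$ its longest $n$-word prefix. On the cylinders of length $|w|$ which meet this part we have $\tilde\mu\approx e^{h(w)-a(w)}m_\cT$, and their tiles have diameter $\lesssim e^{-n}$. Let $u$ minimise $g$ among the $n$-word prefixes of $z$. By (1),
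\[
\mu(B)\lesssim e^{h(w)-a(w)-n-g(u)}\approx e^{-\gamma n-b(w)+g(w)-g(u)} .
\]
Since $g(w)\ge g(u)$, the claim follows from \eqref{eq:bg}.

(3) Let $\cT$ follow $\nu_*$ on all blocks. Fix a small rational $\eta$ and put $t=|u|$ and $m=m_{u,\cT}$. For $t+q\le|w|\le t+\ell$,
\[
\frac{m[w]Z_w}{Z_u}\lesssim\frac{J(w)Z_w}{J(u)Z_u}\le e^{\chi_2(u)-\chi_2(w)}\le e^{-5\zeta n}.
\]
After time $t+\ell$ the product $m[w]Z_w$ grows by at most a factor $e^{o(n)}$, because $h(\nu_*)\ge\chi_1(\nu_*)$. So \eqref{eq:hyp} holds for a ball $B'$ of our cover which contains $y$, and $m(\pi^{-1}(2B'))\ge e^{-\zeta n}Z_u$.

For each sequence in $\pi^{-1}(2B')$ and in the support of $m$, take its shortest prefix $w$ with $|w|\ge t+\ell$ and $\chi_1(w)\ge(1+\eta)n$. Distinct cylinders of this kind are disjoint, and their tiles lie in $B(y,4e^{-n})$. As $a-h=(\gamma-1)\chi_1$ at $\nu_*$, Lemma \ref{lem:types}(3) gives
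\[
\tilde\mu[w]\gtrsim e^{-a(u)-(\gamma-1)(n-\chi_1(u))-O(\eta n)}\,m[w].
\]
Summing over $w$ gives $\mu(B(y,4e^{-n}))\gtrsim e^{-\gamma n-b(u)-O(\eta n)}$, and $\eta$ is arbitrarily small.
\end{proof}

\subsection{The lower bound}
At a typical point of a class, the neighbouring tiles contribute no more than the tiles of its own prefixes.

\begin{prop}\label{prop:typical}
Suppose that on each block $\cT$ follows one of finitely many measures of positive entropy. Then for $m_\cT$-almost every $z$
\[
-\log\mu(B(\pi z,e^{-n}))=\gamma n+\min b(u)+o(n),
\]
where $u$ runs over the $n$-word prefixes of $z$.
\end{prop}
\begin{proof}
The inequality $\le$ follows from Proposition \ref{prop:ball}(3) at scale $n+2$. For the other one fix rational $\kappa>0$ and $0<\eta\le c_2\kappa$, and write $x=\pi z$. By Lemmas \ref{lem:rec} and \ref{lem:types} and the positivity of the entropies, the probability that $x$ is $(t,e^{-\eta n/2})$-recurrent for some $t\le N$ is exponentially small in $n$. Together with Lemma \ref{lem:coin}(2), this shows that for almost every $z$ and all large $n$ there is no such recurrence and no $1$-fold coincidence at $z$.

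Let $u$ be given by Proposition \ref{prop:ball}(2) for $B(x,e^{-n})$, and take $y\in E_u\cap B(x,e^{-n})$. Let $t$ be the first time less than $|u|$ with $d(f^tx,f^ty)>e^{-\eta n}$, and put $t=|u|$ if there is none. Then $u|t$ is adjacent to $z|t$. We have $\chi_1(z|t)\le n+o(n)$, and $\chi_2(z|t)\ge(1-2\eta)n$ by Lemma \ref{lem:geom}(3). So $z|t$ differs from an $n$-word prefix of $z$ by $O(\eta n)$ letters.

If $t<|u|$, the two orbits are within $Ce^{-\eta n}$ of each other up to time $t+P$. As $x$ is not recurrent, the points $x,y$ are $(t,e^{-\eta n})$-isolated. Since there is no coincidence, $g(u)>g(u|t)-\kappa n$. This is also true if $t=|u|$. By \eqref{eq:bg} we get $b(u)\ge b(z|t)-K\kappa n-o(n)$. Now let $\kappa\to0$.
\end{proof}

Let $\alpha(\nu)=\alpha$ and $h(\nu)>0$, and let $\cT$ follow $\nu$ on all blocks. The $n$-word prefixes of $z\in\cT$ have lengths from $n/\chi_2(\nu)$ to $n/\chi_1(\nu)$, up to $o(n)$. By Proposition \ref{prop:typical} and \eqref{eq:defs}, the measure $\pi_*m_\cT$ is carried by $X_\alpha$. By Proposition \ref{prop:ball}(1) it gives mass $\lesssim e^{-n\dim_L\nu}$ to every ball of radius $e^{-n}$. Measures of zero entropy have $\dim_L\nu=0$, so Lemma \ref{lem:mass} gives
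\[
\dim_PX_\alpha\ge\dim_HX_\alpha\ge D(\alpha).
\]

\subsection{The upper bounds}
Let $x=\pi z\in X_\alpha$. By Proposition \ref{prop:ball}(3), every $n$-word $u$ whose tile is at distance $\lesssim e^{-n}$ from $x$ satisfies
\begin{equation}\label{eq:over}
b(u)\ge(\alpha-\gamma)n-o(n).
\end{equation}
By Proposition \ref{prop:ball}(2) we can choose, for each large $n$, an $n$-word $u(n)$ such that
\begin{equation}\label{eq:carry}
E_{u(n)}\cap B(x,e^{-n})\ne\emptyset,\qquad b(u(n))=(\alpha-\gamma)n+o(n).
\end{equation}
It follows that $\alpha(z|t)\ge\alpha-o(1)$ and $\alpha(u(n))\le\alpha+o(1)$. By Lemma \ref{lem:types}(2) this forces $\alpha\in[\alpha_m,\alpha_M]$.

We will use the following covering estimate, which comes from Lemma \ref{lem:types}(1). The $e^{-n}$-neighbourhoods of the tiles of all $n$-words with $n+g(u)\le sn$ are covered by
\begin{equation}\label{eq:cover}
\lesssim\sum_u1/Z_u=\sum_ue^{n+g(u)}e^{-h(u)}\lesssim e^{sn}
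\end{equation}
balls of radius $e^{-n}$. Hence the points which lie in these neighbourhoods for infinitely many $n$ form a set of Hausdorff dimension at most $s$. Those which do so for all large $n$ form a set of packing dimension at most $s$.

\medskip
\textbf{Case I}: $\alpha\le\gamma$. Put $u=u(n)$ and $n'=\lceil\chi_1(u)\rceil$. Then $cn\le n'\le n$ and $u$ is an $n'$-word. Since $b(u)\le o(n)$, \eqref{eq:bg} gives $g(u)\le o(n)$. Using Lemma \ref{lem:words} we obtain
\[
n'+g(u)\le n'\dim_Lu+o(n)\le D(\alpha)n'+o(n).
\]
Hence $\dim_HX_\alpha\le D(\alpha)$. If $\alpha<\gamma$, comparing \eqref{eq:carry} with \eqref{eq:over} at scale $n'$ shows that $n'=n-o(n)$. So $\dim_PX_\alpha\le D(\alpha)$ as well.

Suppose that $\alpha=\gamma$. From $g(u)\le o(n)$ we get $\dim_PX_\gamma\le1$. If $\dim_L\mu\le1$, the segment from $\nu_*$ to $\mu$ contains a measure $\nu$ with $g(\nu)=0$. The inequality $b\le g$ holds at both ends of the segment, so $b(\nu)=0$. Thus $D(\gamma)\ge1$, which settles this case. If $\dim_L\mu>1$ then $\gamma=1$, and we are in the case excluded from the theorem.

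\medskip
\textbf{Case II}: $\alpha>\gamma$. The next lemma says that the mass near $x$ must come from the tiles containing $x$, except at times when the orbit is repeating itself.

\begin{lem}\label{lem:relay}
Let $\alpha>\gamma$ and $\kappa_0>0$. There is $\eta'>0$ with the following property. If $x=\pi z\in X_\alpha$, then for all large $t$ either $\alpha(z|t)\le\alpha+\kappa_0$ or $x$ is $(t,e^{-\eta't})$-recurrent.
\end{lem}
\begin{proof}
Choose a positive rational $\kappa\le\kappa_0/(4K)$ and let $M=M(\kappa)$. Let $\eta\le c_2\kappa$ be a positive rational, small in terms of $\kappa_0$, $\alpha$, $f$ and $\psi$. Take a large $t$ and put $n_0=\chi_2(z|t)$. Suppose that $\alpha(z|t)>\alpha+\kappa_0$ and that $x$ is not $(t,e^{-\eta n_0/4})$-recurrent. We will construct an $M$-fold coincidence at $z$, contradicting Lemma \ref{lem:coin}(1). This proves the lemma with $\eta'=\frac14\eta\min\phi_2$.

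Put
\[
n=\lceil(1+\eta/2)n_0\rceil,\qquad\Delta=\lfloor\eta n_0/(10M)\rfloor,\qquad n_i=n+2i\Delta\quad(1\le i\le M).
\]
Let $u_i=u(n_i)$ and choose $x_i\in E_{u_i}\cap B(x,e^{-n_i})$. By Lemma \ref{lem:geom}(3),
\begin{equation}\label{eq:close}
d(f^kx_i,f^kx)\lesssim e^{n_0-n_i}\le e^{-\eta n_0/2}\qquad\text{for }k\le t+P .
\end{equation}
Since $\chi_2(u_i)\ge n_i$, it follows that $|u_i|>t$ and that $u_i|t$ is adjacent to $z|t$. By assumption $b(z|t)>(\alpha-\gamma+\kappa_0)n_0$. For small $\eta$, \eqref{eq:carry} therefore gives
\begin{equation}\label{eq:drop}
b(u_i)-b(u_i|t)\le-\tfrac34\kappa_0n .
\end{equation}
In particular $|u_i|-t$ is at least a fixed multiple of $\kappa_0n$, and so $\chi_2(u_i)\ge n_i+2\Delta$ if $\eta$ is small.

We claim that
\begin{equation}\label{eq:far}
d(f^tx_i,f^tx)\ge e^{n_0-n_i-\Delta}.
\end{equation}
Suppose not, and use adapted coordinates along the orbit of $x_i$. Pull back the horizontal axis from time $|u_i|$ to time $0$, and let $y$ be the point of the resulting graph on the vertical line through $x$. The chord from $x_i$ to $y$ is horizontal at each time $k\le|u_i|$ and has length $\lesssim e^{\chi_1(u_i|k)-n_i}$. As $\chi_1(u_i)\le n_i$, the orbit of $y$ follows that of $x_i$ for $|u_i|-o(n)$ steps. So $y$ lies in the tile of a word $u'$ on which $a,\chi_1,\chi_2$ are within $o(n)$ of their values on $u_i$. This is an $(n_i+\Delta)$-word.

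For small $\eta$ we have $\chi_1(z|t)\le n_0-\Delta$, so $d(f^ty,f^tx)\lesssim e^{n_0-n_i-\Delta}$. The chord from $x$ to $y$ is vertical, and hence $d(x,y)\lesssim e^{-n_i-\Delta}$. Now \eqref{eq:over} at scale $n_i+\Delta$ gives
\[
b(u_i)=b(u')+o(n)\ge(\alpha-\gamma)(n_i+\Delta)-o(n).
\]
Since $\alpha>\gamma$ and $\Delta$ is proportional to $n$, this contradicts \eqref{eq:carry}. So \eqref{eq:far} holds.

By \eqref{eq:close} and \eqref{eq:far}, the distance $d(f^tx_i,f^tx)$ decreases by a factor at least $e^{\Delta-o(n)}$ each time $i$ increases by one. Hence the points $f^tx,f^tx_1,\ldots,f^tx_M$ are at mutual distances at least $\frac12e^{n_0-n_M-\Delta}>e^{-\eta n}$. Together with \eqref{eq:close} and the non-recurrence of $x$, this shows that $x,x_1,\ldots,x_M$ are $(t,e^{-\eta n})$-isolated.

Finally replace each $u_i$ by its longest prefix which is an $n$-word. This removes $O(\eta n)$ letters, so \eqref{eq:drop} still holds with $\frac12$ in place of $\frac34$. By \eqref{eq:bg} we get $g(u_i)\le g(u_i|t)-\kappa n$. This is the required coincidence.
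\end{proof}

Fix $s>D(\alpha)$. There is $\eta'>0$ such that every $z$ with $\pi z\in X_\alpha$ satisfies, for all large $t$,
\begin{equation}\label{eq:dich}
\dim_L(z|t)\le s\qquad\text{or}\qquad\pi z\text{ is }(t,e^{-\eta't})\text{-recurrent}.
\end{equation}
For $\alpha\le\alpha_0$ this follows from Lemmas \ref{lem:words} and \ref{lem:relay}. For $\alpha\ge\alpha_0$ the first alternative holds by Lemma \ref{lem:words}, because $\alpha(z|t)\ge\alpha-o(1)$. So it is enough to bound, for each large $t_0$, the upper box dimension of the set of points $\pi z$ which satisfy \eqref{eq:dich} for all $t\ge t_0$.

Let $w$ be the longest $n$-word prefix of such a sequence $z$ if $s\le1$, and the shortest if $s>1$. Let $u$ be the longest prefix of $w$ with $|u|\ge t_0$ and $\dim_Lu\le s$, and put $u=z|t_0$ if there is none. At each time $t$ with $|u|<t\le|w|$ the point $\pi z$ is recurrent. By Lemma \ref{lem:rec}, the word $z|t$ then determines the next $\lfloor c_0\eta't\rfloor$ letters up to $C(t+1)$ choices. After $O(\log n)$ such steps we reach the end of $w$. Hence each $u$ gives rise to only $e^{O(\log^2n)}$ words $w$.

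If $s\le1$ then $h(u)\le s\chi_1(w)+O(1)\le sn+O(1)$ and $Z_w\approx1$. If $s>1$ then $h(u)\le\chi_1(w)+(s-1)n+o(n)$. In both cases $1/Z_w\lesssim e^{sn-h(u)}$. Summing over $u$ as in \eqref{eq:cover}, we cover our set by $\lesssim e^{sn}$ balls of radius $e^{-n}$. Therefore $\dim_PX_\alpha\le s$, and Theorem \ref{thm:1} is proved.

\section{Proof of Theorem \ref{thm:2}}

We keep the same $\omega$ and assume that $\alpha_m\le1<\dim_L\mu$. We first compare $D^*$ with $D(1)$. Then we construct points of $X_1$ which make long excursions, and finally we show that no other behaviour gives a larger dimension. Under our assumption
\begin{equation}\label{eq:facts}
\gamma=1,\qquad b\ge g,\qquad b(\mu)=g(\mu)>0,\qquad\min_\nu\frac{b(\nu)}{\chi_1(\nu)}=\alpha_m-1 .
\end{equation}

\subsection{Comparison of the two values}
If $b(\nu)\le0$ then $\nu\ne\mu$, so $h(\nu)<a(\nu)\le\chi_1(\nu)$ and $\dim_L\nu=h(\nu)/\chi_1(\nu)<1$. Mixing $\nu$ with $\mu$ until $b=0$ does not decrease this ratio. Hence
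\begin{equation}\label{eq:D1}
D(1)=\max\Big\{\frac{h(\nu)}{\chi_1(\nu)}:b(\nu)\le0\Big\}<1 .
\end{equation}
Let $\nu_1$ attain this maximum with $b(\nu_1)=0$. Taking $t_2=0$ gives $D^*\ge D(1)$. If $\alpha_m=1$, the constraints \eqref{eq:constraints} force $t_2b(\nu_2)\le0$, and $D^*=D(1)$ by \eqref{eq:D1}. If $\alpha_m<1$, the constraints hold for $\nu_2=\mu$ and small $t_2>0$, and so
\[
D^*\ge(1-t_2\chi_1(\mu))D(1)+t_2\chi_1(\mu)>D(1).
\]
Once \eqref{eq:Dstar} is proved, the discontinuity follows from Theorem \ref{thm:1} and the upper semicontinuity of $D$.

\subsection{The lower bound}
By Theorem \ref{thm:1} we may assume that $\alpha_m<1$. Take data attaining the maximum in \eqref{eq:Dstar}. Since $D^*>D(1)$, we have $t_2>0$ and $b(\nu_2)>0$ by \eqref{eq:D1}. Decreasing $t_2$ slightly, and increasing $t_1$ accordingly, makes the last inequality in \eqref{eq:constraints} strict. Let $\nu_3$ attain the minimum in \eqref{eq:facts}, and define $t_3>0$ by $t_2b(\nu_2)+t_3b(\nu_3)=0$. The strict inequality says that
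\begin{equation}\label{eq:window}
t_1\chi_1(\nu_1)+t_2\chi_1(\nu_2)+t_3\chi_1(\nu_3)<t_1\chi_2(\nu_1).
\end{equation}

We may also assume that all three measures have positive entropy. To arrange this, mix a little of $\mu$ into $\nu_2$ and $\nu_3$, mix into $\nu_1$ a little of the combination of $\mu$ and $\nu_3$ which has $b=0$, and readjust the $t_i$. Let $s$ be the value of the expression in \eqref{eq:Dstar} after these changes. It is as close to $D^*$ as we wish.

Take integers $n_k$ with $n_{k+1}/n_k\to\infty$. Let $\cT$ follow $\nu_2$ from time $t_1n_k$ to time $(t_1+t_2)n_k$, and $\nu_3$ for the next $t_3n_k$ steps, rounding to whole blocks. We call this the $k$-th excursion. At all other times $\cT$ follows $\nu_1$. For $z\in\cT$ we have $b(z|t)\ge-o(t)$ always, and $b(z|t)=o(t)$ outside the excursions.

By \eqref{eq:window}, the value of $\chi_1$ at the end of the $k$-th excursion is smaller than the value of $\chi_2$ at its start, by an amount proportional to $n_k$. So for every large $n$ some $n$-word prefix of $z$ ends outside the excursions. By Proposition \ref{prop:typical}, the measure $\pi_*m_\cT$ is carried by $X_1$.

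Now take $n=n_k$. The $n$-word prefixes $u$ of $z$ have length at most $(t_1+t_2)n+o(n)$. Since $g(\nu_1)\le b(\nu_1)=0$, they all satisfy
\[
n+g(u)\ge n\big(1+t_1g(\nu_1)+t_2\min\{g(\nu_2),0\}\big)-o(n)=sn-o(n).
\]
Proposition \ref{prop:ball}(1) and Lemma \ref{lem:mass} give $\dim_PX_1\ge s$.

\subsection{The upper bound}
The error terms in \eqref{eq:over} and \eqref{eq:carry} depend on $x$. For each $\epsilon>0$, however, $X_1$ is a countable union of sets on which these errors are at most $\epsilon n$ from a fixed scale onwards. We bound the upper box dimension of such a set. We keep writing $o(n)$ for errors $O(\epsilon n)$, and let $\epsilon\to0$ at the end.

Let $x\in X_1$ and let $n$ be large. We have $\chi_1(u(n))\le n$, while $\chi_1(u(k))\to\infty$. Take the first $k\ge n$ with $\chi_1(u(k+1))>n$, and put $u=u(k)$ and $w=u(k+1)$. Both words have length $O(n)$, both tiles meet $B(x,e^{-n})$, and
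\begin{equation}\label{eq:pair}
\chi_1(u)\le n<\chi_1(w)\le\chi_2(u)+1,\qquad b(u)=o(n),\qquad b(w)=o(n).
\end{equation}
Put $n_1=\lceil\chi_1(u)\rceil$. Let $w_1$ be the longest $n_1$-word prefix of $w$ and $w_2$ its longest $n$-word prefix. Put
\[
H=h(w_2)-h(w_1),\qquad S=\max\{b(w_1),0\}.
\]
By \eqref{eq:over} we have $S=b(w_1)+o(n)$.

Group the points $x$ according to the lengths of $u$ and $w$, and the types of $u00\ldots$ and $w00\ldots$ in the blocks which meet these words. There are $e^{o(n)}$ groups, and within a group all the quantities above are constant up to $o(n)$. A group involves $\lesssim e^{h(u)}$ words $u$. We claim that the points of a group which share the same $u$ are covered by
\begin{equation}\label{eq:two}
\lesssim\exp\min\{n-n_1,\ H+S\}
\end{equation}
balls of radius $e^{-n}$.

The first bound comes from covering the neighbourhood of $E_u$, since $u$ is an $n$-word. For the second we count the words $w_2$. Their tiles have diameter $\lesssim e^{-n}$, and they all lie in one ball of radius $\lesssim e^{-n_1}$ around $E_u$. Let $\cT$ be the class of $w00\ldots$ for one point of the group. Each of the words $w_2$ has $m_\cT[w_2]\approx e^{-h(w_2)}$. By Proposition \ref{prop:ball}(1) at scale $n_1$, their number is
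\[
\lesssim e^{h(w_2)-n_1-g(w')}\approx e^{H+g(w_1)-g(w')}
\]
for some $n_1$-word prefix $w'$ of $w$. By \eqref{eq:facts}, Lemma \ref{lem:types}(2) and \eqref{eq:over},
\[
g(w_1)-g(w')\le b(w_1)-b(w')+o(n)\le S+o(n).
\]
This proves \eqref{eq:two}.

It remains to show that
\begin{equation}\label{eq:final}
h(u)+\min\{n-n_1,H+S\}\le D^*n+o(n).
\end{equation}
Use Lemma \ref{lem:types}(2) to represent $u$ by a measure $\nu_1$ and the time $t_1n=|u|$. Likewise represent the part of $w$ between $w_1$ and $w_2$ by a measure $\nu_2$ and a time $t_2n$. By \eqref{eq:pair}, the first line of \eqref{eq:constraints} holds up to $o(1)$. Applying \eqref{eq:facts} and \eqref{eq:pair} to the part of $w$ after $w_2$ gives
\begin{equation}\label{eq:budget}
S+nt_2b(\nu_2)=b(w_2)+o(n)\le(1-\alpha_m)(\chi_2(u)-n)+o(n).
\end{equation}
Since $S\ge0$, the last constraint also holds up to $o(1)$. If $h(\nu_2)\ge\chi_1(\nu_2)$ we keep these data.

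Otherwise we exchange $S$ for entropy. Move the finite measure $t_2\nu_2$ along the segment towards the multiple of $\mu$ which has the same integral of $\phi_1$. Since $h(\mu)>\chi_1(\mu)$, we can stop when $t_2h(\nu_2)$ has increased by $S/n$ or has reached $t_2\chi_1(\nu_2)$, whichever happens first. The quantity $t_2(a(\nu_2)-h(\nu_2))$ does not increase along the segment, because it is non-negative and vanishes at $\mu$. So $t_2b(\nu_2)$ increases by at most $S/n$, and by \eqref{eq:budget} the last constraint still holds up to $o(1)$.

In both cases we have data which satisfy \eqref{eq:constraints} up to $o(1)$, and for which $n$ times the expression in \eqref{eq:Dstar} is at least the left side of \eqref{eq:final}, up to $o(n)$. Compactness and the upper semicontinuity of entropy now give \eqref{eq:final}. Hence $\dim_PX_1\le D^*$, and Theorem \ref{thm:2} is proved.

\begin{thebibliography}{LPTX}

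\bibitem[BF]{BF}
J. Barral and D.-J. Feng,
\newblock Multifractal formalism for almost all self-affine measures,
\newblock {\it Comm. Math. Phys.} 318 (2013), 473--504.

\bibitem[BM]{BM}
J. Barral and M. Mensi,
\newblock Gibbs measures on self-affine Sierpi\'nski carpets and their singularity spectrum,
\newblock {\it Ergodic Theory Dynam. Systems} 27 (2007), 1419--1443.

\bibitem[BG]{BG}
L. Barreira and K. Gelfert,
\newblock Dimension estimates in smooth dynamics: a survey of recent results,
\newblock {\it Ergodic Theory Dynam. Systems} 31 (2011), 641--671.

\bibitem[BKK]{BKK}
A. Batsis, A. K\"aenm\"aki and T. Kempton,
\newblock Local dimension spectrum for dominated planar self-affine sets,
\newblock arXiv:2401.13626.

\bibitem[Bo]{Bo}
R. Bowen,
\newblock {\it Equilibrium states and the ergodic theory of Anosov diffeomorphisms},
\newblock Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CT]{CT}
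T. M. Cover and J. A. Thomas,
\newblock {\it Elements of information theory},
\newblock second edition, Wiley, 2006.

\bibitem[ET]{ET}
P. Erd\H os and P. Tetali,
\newblock Representations of integers as the sum of $k$ terms,
\newblock {\it Random Structures Algorithms} 1 (1990), 245--261.

\bibitem[F1]{F1}
K. J. Falconer,
\newblock {\it Techniques in fractal geometry},
\newblock Wiley, 1997.

\bibitem[F2]{F2}
K. J. Falconer,
\newblock Generalized dimensions of measures on self-affine sets,
\newblock {\it Nonlinearity} 12 (1999), 877--891.

\bibitem[FS]{FS}
D.-J. Feng and K. Simon,
\newblock Dimension estimates for $C^1$ iterated function systems and repellers. Part II,
\newblock arXiv:2106.14393.

\bibitem[HSY]{HSY}
B. R. Hunt, T. Sauer and J. A. Yorke,
\newblock Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces,
\newblock {\it Bull. Amer. Math. Soc.} 27 (1992), 217--238.

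\bibitem[JPS]{JPS}
T. Jordan, M. Pollicott and K. Simon,
\newblock Hausdorff dimension for randomly perturbed self affine attractors,
\newblock {\it Comm. Math. Phys.} 270 (2007), 519--544.

\bibitem[JR1]{JR1}
T. Jordan and M. Rams,
\newblock Multifractal analysis for Bedford-McMullen carpets,
\newblock {\it Math. Proc. Cambridge Philos. Soc.} 150 (2011), 147--156.

\bibitem[JR2]{JR2}
T. Jordan and M. Rams,
\newblock Packing spectra for Bernoulli measures supported on Bedford-McMullen carpets,
\newblock {\it Fund. Math.} 229 (2015), 171--196; arXiv:1407.6597.

\bibitem[K]{K}
J. King,
\newblock The singularity spectrum for general Sierpi\'nski carpets,
\newblock {\it Adv. Math.} 116 (1995).

\bibitem[LPTX]{LPTX}
J. Li, W. Pan, Y. Tong and D. Xu,
\newblock Dimensions of surface repellers and attractors of non-linear planar IFSs,
\newblock arXiv:2608.30744.

\bibitem[O1]{O1}
L. Olsen,
\newblock A multifractal formalism,
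\newblock {\it Adv. Math.} 116 (1995), 82--196.

\bibitem[O2]{O2}
L. Olsen,
\newblock Self-affine multifractal Sierpi\'nski sponges in $\R^d$,
\newblock {\it Pacific J. Math.} 183 (1998), 143--199.

\bibitem[PW]{PW}
Ya. Pesin and H. Weiss,
\newblock A multifractal analysis of equilibrium measures for conformal expanding maps and Moran-like geometric constructions,
\newblock {\it J. Statist. Phys.} 86 (1997), 233--275.

\bibitem[R]{R}
H. W. J. Reeve,
\newblock The packing spectrum for Birkhoff averages on a self-affine repeller,
\newblock {\it Ergodic Theory Dynam. Systems} 32 (2012), 1444--1470.

\bibitem[T]{T}
M. Tsujii,
\newblock Physical measures for partially hyperbolic surface endomorphisms,
\newblock {\it Acta Math.} 194 (2005), 37--132.

\end{thebibliography}
\end{document}
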